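\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setenumerate[1]{label=\upshape(\roman*)}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\hol}{C^{0,\alpha}(X,d)}

\begin{document}
\title{Dominant Aubry classes and large deviations at zero temperature}
\author{Claude}
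\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Aubry sets force the zero-temperature large deviation principle for equilibrium states of a transitive expanding map. Rank the classes of the Aubry set by entropy, and break ties in favor of classes that are not locally maximal. If a single class ranks first, the principle holds for every Walters potential, with an explicit rate function; transitivity is not needed for this. If several classes rank first for a H\"older potential, the principle fails for some H\"older potential with the same classes. Analyticity does not prevent failure: for the doubling map we construct a trigonometric polynomial whose equilibrium states neither converge nor satisfy a large deviation principle as the temperature tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a potential $A$ over an expanding map $T$ is multiplied by a large inverse temperature $\beta$, its equilibrium state $\mu_{\beta A}$ concentrates near the orbits on which $A$ has the largest average. A zero-temperature large deviation principle gives the exponential rate of this concentration.

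Baraviera, Lopes, and Thieullen \cite{BLT06} proved such a principle on shift spaces for H\"older potentials with a unique maximizing measure. Mengue \cite{Me18} related it to the convergence of rescaled eigenfunctions, and verified it for an explicit family with two ergodic maximizing measures. Li and Sun \cite{LS24} asked for a description of the pairs $(T,A)$ that satisfy the principle. Their Theorem~A establishes it for all open distance-expanding maps and all H\"older potentials with a unique maximizing measure. Jiang, Li, and Sun \cite[Theorem~A]{JLS26} extended this to Dini potentials over mixing maps, again assuming uniqueness. We study the following form of the question:
\begin{quote}
\it Exactly which configurations of optimal orbits force the large deviation principle, and how regular can a potential be for which it fails?
\end{quote}
The first part is answered by Theorems~\ref{t:A} and~\ref{t:B}, and the second by Theorem~\ref{t:C}.

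\subsection{Maps and potentials}
Throughout, $(X,d)$ is a compact metric space and $T\colon X\to X$ is open, continuous, and \emph{distance-expanding}: for some $\lambda>1$, we have $d(Tx,Ty)\geq\lambda d(x,y)$ whenever $d(x,y)$ is small enough. Write $S_nA=\sum_{k=0}^{n-1}A\circ T^k$. A function $A\colon X\to\R$ is a \emph{Walters potential} if
\[
\omega_A(r)\coloneqq\sup\bigl\{|S_nA(x)-S_nA(y)| : n\geq1,\ d(T^kx,T^ky)\leq r\text{ for }0\leq k<n\bigr\}
\]
tends to $0$ with $r$. Dini potentials, and in particular the elements of the H\"older space $\hol$, $\alpha\in(0,1]$, are Walters potentials.

Let $Q(A)$ be the maximum of $\int A\,d\mu$ over invariant probability measures. The measures attaining it are \emph{maximizing}. A \emph{sub-action} is a continuous $s\colon X\to\R$ with $A+s-s\circ T\leq Q(A)$. We denote the pressure by $P(A)$. For transitive $T$, we denote by $u_A$ the positive eigenfunction of the Ruelle operator $\cR_Af(y)=\sum_{Tz=y}e^{A(z)}f(z)$.

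\subsection{Aubry classes}
Let $\cN_r(\cdot)$ denote the closed $r$-neighborhood of a point or set. The \emph{cost} of a periodic orbit $O$ is $c_A(O)=\sum_{z\in O}(Q(A)-A(z))\geq0$. Put
\[
\delta_A(x,y)\coloneqq\lim_{r\to0^+}\inf\{c_A(O): O\text{ meets both }\cN_r(x)\text{ and }\cN_r(y)\}\in[0,+\infty].
\]
The \emph{Aubry set} is $\Omega_A=\{x:\delta_A(x,x)=0\}$. On it, $\delta_A(x,y)=0$ is an equivalence relation, whose classes we call the \emph{classes of $A$}. These are the usual irreducible components defined by the Ma\~n\'e potential (Proposition~\ref{p:mane}). Each class $C$ is compact and satisfies $T(C)=C$. Write $h(C)$ for its topological entropy. The number $h_A\coloneqq\max_Ch(C)$ is the largest entropy of a maximizing measure.

A compact set $\Lambda$ with $T(\Lambda)=\Lambda$ is \emph{isolated} if
\[
\Ex(\Lambda)\coloneqq T^{-1}(\Lambda)\smallsetminus\Lambda
\]
is closed. Equivalently, $T\colon\Lambda\to\Lambda$ is open. A subshift is isolated exactly when it is of finite type.

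\begin{definition}
If some class of entropy $h_A$ is not isolated, the \emph{dominant} classes of $A$ are the nonisolated classes of entropy $h_A$. Otherwise they are all the classes of entropy $h_A$.
\end{definition}

\subsection{The zero-temperature large deviation principle}
A family of probability measures $\{\nu_\beta\}$ satisfies the \emph{large deviation principle} with a lower semi-continuous rate function $I\colon X\to[0,+\infty]$ if
\[
\liminf_{\beta\to+\infty}\tfrac1\beta\log\nu_\beta(U)\geq-\inf_UI,
\qquad
\limsup_{\beta\to+\infty}\tfrac1\beta\log\nu_\beta(F)\leq-\inf_FI
\]
for all open $U$ and closed $F$. By \cite[Theorems~4.3.1 and~4.4.2]{DZ09}, this is equivalent to
\begin{equation}\label{e:laplace}
\lim_{\beta\to+\infty}\tfrac1\beta\log\int e^{\beta g}\,d\nu_\beta=\max_X(g-I)\quad\text{for all }g\in C(X,\R).
\end{equation}

\begin{thmx}[Large deviations for a single dominant class]\label{t:A}
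Let $T$ be an open continuous distance-expanding map on a compact metric space. Let $A$ be a Walters potential with exactly one dominant class $C$, and let $a\in C$. Then $\beta A$ has a unique equilibrium state $\mu_{\beta A}$ for all large $\beta$, and $\{\mu_{\beta A}\}$ satisfies the large deviation principle with rate function $\delta_A(a,\cdot)$.
\end{thmx}

Every class of entropy $h_A$ carries a maximizing measure of entropy $h_A$. So Theorem~\ref{t:A} applies whenever just one maximizing measure has the largest entropy, and it contains the large deviation principles of \cite[Theorem~A]{LS24} and \cite[Theorem~A~(ii)]{JLS26}. It also covers ties in entropy, such as an Aubry set made of one Sturmian subshift and several periodic orbits. The number of classes may be infinite.

No weaker condition on the classes is sufficient.

\begin{thmx}[Characterization by the classes]\label{t:B}
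Suppose in addition that $T$ is transitive, and let $A\in\hol$ with $\alpha\in(0,1]$. The following are equivalent:
\begin{enumerate}
\item $A$ has exactly one dominant class.
\item For every $B\in\hol$ with the same classes as $A$, the family $\{\mu_{\beta B}\}$ satisfies a large deviation principle.
\item For every such $B$ and all $x,y\in X$, the quantity $\frac1\beta\log\bigl(u_{\beta B}(x)/u_{\beta B}(y)\bigr)$ converges as $\beta\to+\infty$.
\end{enumerate}
\end{thmx}

For example, take two distinct periodic orbits $O_1,O_2$ and $A=-d(\cdot,O_1\cup O_2)$. We obtain a Lipschitz potential with Aubry set $O_1\cup O_2$ for which the principle fails. Statement~(iii) also shows that the rescaled eigenfunctions of a H\"older potential need not select a single sub-action, a question raised in \cite{GLT09}.

\begin{thmx}[Failure for a trigonometric polynomial]\label{t:C}
Let $T(x)=2x$ on $\R/\mathbb Z$. There is a real trigonometric polynomial $A$ with exactly two ergodic maximizing measures such that:
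\begin{enumerate}
\item both measures are weak$^*$ accumulation points of $\mu_{\beta A}$ as $\beta\to+\infty$;
\item $\{\mu_{\beta A}\}$ satisfies no large deviation principle.
\end{enumerate}
\end{thmx}

\subsection{Comments and the organization of the article}
Theorem~\ref{t:B} concerns what can be read from the classes. It does not decide the fate of an individual potential with several dominant classes, for which the principle may hold, as in \cite{Me18}.

The argument in \cite{LS24} rests on the uniqueness of tropical eigenfunctions and eigendensities, which is lost as soon as there are two classes. We keep its use of logarithmic functionals and the Bousch operator, and replace uniqueness by a maximum principle (Proposition~\ref{p:max}). This depends on how fast the pressure approaches its asymptote. On shift spaces, Leplaideur and Mengue \cite{LM24} found the exponential speed when the Aubry set is of finite type, and showed that components of smaller entropy do not affect it. Exponential lower bounds in general are due to Kucherenko and Quas \cite{KQ23} and Leplaideur \cite{Le25}. Lemma~\ref{l:lower} shows that a nonisolated class of largest entropy makes the speed subexponential, which explains the tie-breaking rule.

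Divergence of $\mu_{\beta A}$ is known for Lipschitz potentials on shift spaces \cite{CH10,CR15,BGT18}. It does not by itself contradict a large deviation principle, which ignores subexponential factors. From \cite{CH10,CR15} we borrow the idea of favoring two sets in turn by ever smaller perturbations. For a related nonconvergence result for Hamilton--Jacobi equations, see \cite{NV26}. The linear conditions that produce Sturmian maximizing measures in Section~\ref{s:trig} go back to Bousch \cite{Bo00}. We know of no earlier analytic example over an expanding map for either part of Theorem~\ref{t:C}.

Section~\ref{s:prelim} collects the tools. Sections~\ref{s:max}, \ref{s:compete}, and~\ref{s:trig} prove Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C}, respectively. Appendix~\ref{s:app} verifies the standard properties of the Ma\~n\'e potential for Walters potentials.

\section{Paths and Aubry classes}\label{s:prelim}
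In this section we introduce Green functions and describe the neighborhood of an isolated set. From now on $T$ is transitive, except in the last step of the proof of Theorem~\ref{t:A}. The letters $K$ and $\kappa$ denote positive constants, independent of $\beta$, that may change from line to line.

\subsection{Paths and Green functions}
A \emph{path} of length $n\geq0$ from $y$ is a sequence $(z_1,\dots,z_n)$ with $Tz_1=y$ and $Tz_{k+1}=z_k$. Its \emph{end} is $z_n$, or $y$ if $n=0$. Its \emph{$A$-sum} is $\sum_kA(z_k)$. It lies \emph{in} a set $Y$ if every $z_k$ does; no condition is put on $y$.

Let $N$ be the largest number of preimages of a point. Fix $\xi>0$ so small that $4\xi$ is an expansivity constant, $\omega_A(\xi)<\infty$, and inverse branches are defined on balls of radius $\xi$. If $d(y,y')<\xi$, inverse branches match the paths from $y$ bijectively with those from $y'$, and $d(z_k,z_k')\leq\lambda^{-k}d(y,y')$. We say that matched paths \emph{shadow} each other. Their $A$-sums differ by at most $\omega_A(d(y,y'))$.

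We use the following classical facts; see \cite[Chapters~3--5]{PU10}, and \cite{Bo01,Wa01} for Walters potentials.
\begin{itemize}
\item[(F1)] For each $r>0$ there is $L$ such that the ends of the paths of length at most $L$ from any point are $r$-dense.
\item[(F2)] For a Walters potential $\varphi$, the operator $\cR_\varphi$ has a positive continuous eigenfunction $u_\varphi$, unique up to a factor, and a fully supported eigenprobability $m_\varphi$, both with eigenvalue $e^{P(\varphi)}$. If $\int u_\varphi\,dm_\varphi=1$, then $u_\varphi m_\varphi$ is the unique equilibrium state, and for continuous $f$ the Ces\`aro means of $e^{-nP(\varphi)}\cR_\varphi^nf$ converge uniformly to $u_\varphi\int f\,dm_\varphi$. Also $|\log u_\varphi(y)-\log u_\varphi(y')|\leq\omega_\varphi(d(y,y'))$ when $d(y,y')<\xi$.
\item[(F3)] The entropy $h_\mu$ is upper semi-continuous in $\mu$.
\end{itemize}

Since $e^{nP(\varphi)}u_\varphi(T^nz)\geq e^{S_n\varphi(z)}u_\varphi(z)$, facts (F1) and (F2) give
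\begin{equation}\label{e:osc}
\max u_{\beta A}\leq e^{K\beta}\min u_{\beta A}\qquad(\beta\geq1),
\end{equation}
where $K$ depends only on $T$ and on bounds for $\|A\|_\infty$ and $\omega_A(\xi)$. Thus, for fixed $x_0$, the functions $\frac1\beta\log(u_{\beta A}/u_{\beta A}(x_0))$ form a precompact family. We call its accumulation points as $\beta\to+\infty$ the \emph{limit functions} of $A$. They are sub-actions, because $P(\beta A)/\beta\to Q(A)$, and they have local modulus of continuity $\omega_A$.

Given $\varphi$ and $p\in\R$, the \emph{weight} of a path is $\prod_ke^{\varphi(z_k)-p}$. For a Borel set $Y$ put
\[
\cK_Yf(y)=\sum_{z\in Y,\,Tz=y}e^{\varphi(z)-p}f(z),
\qquad
G_Y(\varphi,p)=\sup_{y\in X}\sum_{n\geq0}\cK_Y^n1(y).
\]
So the \emph{Green function} $G_Y$ bounds the total weight of the paths in $Y$ from any point. Let $P_Y(\varphi)$ be the supremum of $h_\mu+\int\varphi\,d\mu$ over invariant $\mu$ with $\mu(Y)=1$. For compact $Y$,
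\begin{equation}\label{e:GP}
p>P_Y(\varphi)\ \Longrightarrow\ G_Y(\varphi,p)<\infty,
\qquad
G_X(\varphi,p)<\infty\ \Longrightarrow\ p>P(\varphi).
\end{equation}
The first implication is Misiurewicz's half of the variational principle \cite[proof of Theorem~9.10]{Wa82}, since the ends of the paths of length $n$ from a point are $(n,\xi)$-separated. The second follows from (F2).

Let $p=P(\varphi)$. Then $u_\varphi=\cK_{X\smallsetminus Y}u_\varphi+\cK_Yu_\varphi$ and $\int f\,dm_\varphi=\int_{X\smallsetminus Y}f\,dm_\varphi+\int\cK_Yf\,dm_\varphi$. If $G_Y(\varphi,p)<\infty$, iteration gives
\begin{equation}\label{e:expand}
u_\varphi=\sum_{n\geq0}\cK_Y^n\cK_{X\smallsetminus Y}u_\varphi,
\qquad
m_\varphi(X)=\sum_{n\geq0}\int_{X\smallsetminus Y}\cK_Y^n1\,dm_\varphi .
\end{equation}

\subsection{The Ma\~n\'e potential}
Assume $Q(A)=0$, and set
\[
\phi_A(x,y)=\lim_{r\to0^+}\sup\{S_nA(z): n\geq1,\ z\in\cN_r(x),\ T^nz\in\cN_r(y)\}.
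\]
For H\"older potentials, the next statements are essentially contained in \cite{GLT09,LS24}. A proof is given in Appendix~\ref{s:app}.

\begin{prop}\label{p:mane}
Let $A$ be a Walters potential with $Q(A)=0$, and write $\phi=\phi_A$.
\begin{enumerate}
\item $\phi$ is upper semi-continuous. We have $\phi(x,y)+\phi(y,z)\leq\phi(x,z)$, $S_nA(x)\leq\phi(x,T^nx)$ for $n\geq1$, and $s(x)+\phi(x,y)\leq s(y)$ for every sub-action $s$.
\item $\Omega_A=\{a:\phi(a,a)=0\}$. For $a\in\Omega_A$, the function $\phi(a,\cdot)$ is a sub-action, and $\delta_A(a,x)=-\phi(a,x)-\phi(x,a)$ for all $x$.
\item $\delta_A=0$ is a closed equivalence relation on $\Omega_A$, and $T(C)=C$ for each class $C$. For $x,y\in C$ and $r>0$, there are arbitrarily long paths from $y$ in $\cN_r(C)$ that end in $\cN_r(x)$ and have $A$-sum at least $\phi(x,y)-r$.
\item There is a sub-action $s$, which is $\alpha$-H\"older if $A$ is, such that $A+s-s\circ T$ vanishes exactly on $\Omega_A$.
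\end{enumerate}
\end{prop}

Call $A$ \emph{normalized} if $A\leq0$ and $A^{-1}(0)=\Omega_A$. Adding a constant and a continuous coboundary changes neither $\delta_A$ nor the equilibrium states, so by (iv) we may normalize when convenient. It follows that the maximizing measures are the invariant measures on $\Omega_A$. An ergodic one is carried by a single class, since its support is the closure of an orbit.

If $A\leq0$ and $Q(A)=0$, then $\phi_A\leq0$, so $\phi_A$ vanishes on $C\times C$ for each class $C$. In this case $A=0$ on $\Omega_A$, and \emph{every sub-action is constant on each class}.

\subsection{Isolated sets}
\begin{lemma}\label{l:iso}
Let $\Lambda$ be isolated, and let $V=\cN_r(\Lambda)$ with $r$ small enough.
\begin{enumerate}
\item If $y'\in\Lambda$ and $d(y,y')\leq r$, the paths from $y$ in $V$ are exactly the shadows of the paths from $y'$ in $\Lambda$. The set $T^{-1}(V)\smallsetminus V$ is a compact subset of $\cN_r(\Ex(\Lambda))$. A forward orbit contained in $V$ lies in $\Lambda$.
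\item If $\Lambda$ is a class of $A$, then $T^{-1}(V)\smallsetminus V$ misses $\Omega_A$, we have $V\cap\Omega_A=\Lambda$, and $T|_\Lambda$ is transitive.
\item If $T|_\Lambda$ is transitive and $f$ is Lipschitz, then
\[
G_V(\beta f,P_\Lambda(\beta f)+t)\leq e^{K\beta}/t\qquad(\beta\geq1,\ 0<t\leq1),
\]
where $K$ depends on $f$ only through a bound for its Lipschitz norm. In particular, $G_V(0,h(\Lambda)+t)\leq K/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $2r<\min\{\xi,d(\Lambda,\Ex(\Lambda))\}$. A preimage $z$ of $y$ is within $r/\lambda$ of a preimage $z'$ of $y'$. If $z'\in\Lambda$, then $z\in\cN_{r/\lambda}(\Lambda)$. If $z'\in\Ex(\Lambda)$, then $z\notin V$. This gives the second assertion, and the first by induction. If the orbit of $x$ stays in $V$, the first assertion gives $d(x,\Lambda)\leq r\lambda^{-n}$ for all $n$.

(ii) The compact set $\Ex(\Lambda)$ misses $\Omega_A$, because classes are invariant. This gives the first assertion. A point of $V\cap\Omega_A$ has an infinite path in its own class. That path cannot leave $V$, so it tends to $\Lambda$, and the class is $\Lambda$. Finally, by (i), the paths in Proposition~\ref{p:mane}~(iii) lie in $\Lambda$. This gives transitivity.

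(iii) By \eqref{e:osc} for $T|_\Lambda$, the paths in $\Lambda$ of length $n$ from a point of $\Lambda$ have total weight at most $e^{K\beta-nt}$. By (i), the same holds in $V$ after enlarging $K$. Now sum over $n$.
\end{proof}

\section{A maximum principle}\label{s:max}
In this section we show that paths avoiding the dominant classes have subexponential total weight, and deduce Theorem~\ref{t:A}. Write $\Omega=\Omega_A$ and $h=h_A$. Let $E$ be the union of the classes of entropy $h$, and $D$ the union of the dominant classes.

Both sets are compact. Indeed, let $x_n\in E$ tend to $x$, and let $\mu_n$ be a measure of entropy $h$ on the class of $x_n$. An accumulation point of $(\mu_n)$ has entropy at least $h$ by (F3), and is carried by the class of $x$ because the relation is closed. So $x\in E$. Isolated classes are open in $\Omega$ by Lemma~\ref{l:iso}~(ii), so $D$ is compact too.

\begin{prop}[Maximum principle]\label{p:max}
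Let $A$ be a Walters potential with $Q(A)=0$, let $s$ be a sub-action, and let $U\supseteq D$ be open. As $\beta\to+\infty$,
\[
\max_X\bigl(u_{\beta A}e^{-\beta s}\bigr)\leq e^{o(\beta)}\sup_U\bigl(u_{\beta A}e^{-\beta s}\bigr),
\qquad
\int_Xe^{\beta s}\,dm_{\beta A}\leq e^{o(\beta)}\int_Ue^{\beta s}\,dm_{\beta A}.
\]
In particular, $\max_X(v-s)=\max_D(v-s)$ for every limit function $v$.
\end{prop}

We prove this after two estimates.

\subsection{Estimates for the Green function and the pressure}
\begin{lemma}\label{l:upper}
Let $A$ be normalized, and let $U$ be open.
\begin{enumerate}
\item If $U\supseteq E$, then $G_{X\smallsetminus U}(\beta A,h)\leq K$ for all large $\beta$.
\item If $U$ contains every nonisolated class of entropy $h$, there is $c>0$ such that $G_{X\smallsetminus U}(\beta A,h+t)\leq K/t$ for all large $\beta$ and all $t\in[e^{-c\beta},1]$.
\end{enumerate}
\end{lemma}

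\begin{proof}
(i) By (F3), $P_{X\smallsetminus U}(\beta A)$ decreases to the largest entropy of a maximizing measure on $X\smallsetminus U$, or to $-\infty$ if there is none. This limit is less than $h$, because a maximizing measure of entropy $h$ is carried by $E$, by ergodic decomposition. By \eqref{e:GP}, the Green function is finite for some $\beta$. It is nonincreasing in $\beta$, since $A\leq0$.

(ii) Finitely many isolated classes of entropy $h$ cover the compact set $E\smallsetminus U$. Let $V$ be a small closed neighborhood of their union, and put $Y=X\smallsetminus(U\cup V)$. Take $p=h+t$. By (i) and Lemma~\ref{l:iso}, we have $G_Y\leq K$ and $G_V\leq K/t$, and $A\leq-2c$ on $T^{-1}(V)\smallsetminus V$ for some $c>0$.

Cut a path in $X\smallsetminus U$ at each step from $V$ to $Y$. Each remaining piece is a path in $Y$ followed by a path in $V$. Hence
\[
G_{X\smallsetminus U}\leq G_YG_V\sum_{k\geq0}\bigl(Ne^{-2c\beta}G_YG_V\bigr)^k\leq2G_YG_V
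\]
for large $\beta$ and $t\geq e^{-c\beta}$.
\end{proof}

\begin{lemma}\label{l:lower}
Let $A$ be normalized, $C$ a nonisolated class, and $\epsilon>0$. There is $\kappa>0$ such that
\[
P_{\cN_\epsilon(C)}(\beta A)\geq h(C)+\kappa e^{-6\epsilon\beta}\quad\text{for all }\beta\geq0.
\]
In particular, every neighborhood of $C$ carries an invariant measure of entropy greater than $h(C)$.
\end{lemma}

\begin{proof}
We concatenate orbit segments of $C$, separating them by cheap visits to a marker outside $C$.

Since $\Ex(C)$ accumulates on $C$, there are $z_*\in\Ex(C)$ and $x_*\in C$ with $d(z_*,x_*)=d(z_*,C)=8r$, where $13r<\min\{\epsilon,\xi\}$ and $\omega_A(13r)\leq\epsilon$. The marker is $M=\cN_{4r}(z_*)$. Let $\{y_1,\dots,y_k\}\subseteq C$ be $r$-dense in $C$. Proposition~\ref{p:mane}~(iii) gives paths $\gamma_i$ from $x_*$ ending in $\cN_r(y_i)$, and paths $\gamma_j'$ from $y_j$ ending in $\cN_r(Tz_*)$. We take them in $\cN_r(C)$, with $A$-sums at least $-\epsilon$, and with lengths between $\log_\lambda12$ and some integer $L$.

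For each $n$, the set $C$ contains an $(n,\xi)$-separated set of at least $e^{nh(C)}$ points. This is because the least number of sets of $n$-step Bowen diameter at most $2\xi$ needed to cover $C$ is submultiplicative and has growth rate $h(C)$. For each $n\in(2L+1)\N$, fix $i,j$ such that at least $k^{-2}e^{nh(C)}$ of these points $x$ satisfy $T^nx\in\cN_r(y_i)$ and $x\in\cN_r(y_j)$.

Given such $(n,x)$ and $y\in M$, form a path from $y$, called a \emph{block}, by shadowing in turn
\[
\gamma_i,\qquad(T^{n-1}x,\dots,Tx,x),\qquad\gamma_j',\qquad(z_*).
\]
The initial errors at the four stages are at most $12r$, $3r$, $4r$, and $2r$. So the block lies in $\cN_{13r}(C)$, ends in $M$, and has $A$-sum at least $-6\epsilon$. Its second stage avoids $M$. Thus its first visit to $M$ after step $L$ occurs at a step in $(n,n+2L+1]$, and this determines $n$. For fixed $n$, different points $x$ give different blocks of equal length, since $6r<\xi$. Hence no block from $y$ is an initial part of another, and different concatenations of blocks are different paths.

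For $p=h(C)+t$ with $0<t\leq1$, the blocks from any $y\in M$ have total weight at least
\[
k^{-2}e^{-6\epsilon\beta}\sum_{n\in(2L+1)\N}e^{nh(C)-(n+2L+1)p}\geq\kappa e^{-6\epsilon\beta}/t,
\]
with $\kappa\in(0,1]$ independent of $t$ and $\beta$. For $t=\kappa e^{-6\epsilon\beta}$ we get $G_{\cN_\epsilon(C)}(\beta A,p)=\infty$. Now apply \eqref{e:GP}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:max}]
Put $A_s=A+s-s\circ T\leq0$, $Y=X\smallsetminus U$, and $p=P(\beta A)\geq h$. Let $A_0$ be a normalized potential cohomologous to $A$. The Birkhoff sums of $A_s$ and $A_0$ differ by a bounded amount. So for each $\tau\in(0,1)$,
\[
G_Y(\beta A_s,p)\leq G_Y(\tau\beta A_s,p)\leq e^{K\tau\beta}G_Y(\tau\beta A_0,p),
\]
with $K$ independent of $\tau$. If $D=E$, the last Green function is bounded for large $\beta$ by Lemma~\ref{l:upper}~(i). Otherwise, let $c$ be as in Lemma~\ref{l:upper}~(ii). Lemma~\ref{l:lower} gives $p\geq h+e^{-c\tau\beta}$ for large $\beta$, so this Green function is at most $Ke^{c\tau\beta}$. As $\tau$ is arbitrary, $G_Y(\beta A_s,p)\leq e^{o(\beta)}$ in both cases.

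The eigenfunction and eigenmeasure of $\beta A_s$ are multiples of $u_{\beta A}e^{-\beta s}$ and $e^{\beta s}m_{\beta A}$. Since $\cK_U1\leq N$, both inequalities follow from \eqref{e:expand}. Shrinking $U$ to $D$ gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}
In the first two steps, $T$ is transitive and $A$ is normalized. Write $\phi=\phi_A$.

\smallskip
\emph{Step 1: eigenfunctions.} Let $v$ be a limit function with $v(a)=0$. Then $v\geq\phi(a,\cdot)$, and both functions vanish on $C=D$. Proposition~\ref{p:max} with $s=\phi(a,\cdot)$ gives the reverse inequality. Hence
\[
v_\beta\coloneqq\tfrac1\beta\log\bigl(u_{\beta A}/u_{\beta A}(a)\bigr)\longrightarrow\phi(a,\cdot)\quad\text{uniformly}.
\]

\emph{Step 2: eigenmeasures.} The functionals $l_\beta(g)=\frac1\beta\log\int e^{\beta g}\,dm_{\beta A}$ are $1$-Lipschitz on the separable space $C(X,\R)$ and vanish at $0$. So every sequence $\beta_n\to+\infty$ has a subsequence along which they converge pointwise. Let $l$ be such a limit. Then $l(\max\{g,g'\})=\max\{l(g),l(g')\}$. The Bousch operator $\cL g(y)=\max_{Tz=y}(A+g)(z)$ satisfies
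\[
e^{\beta\cL g}\leq\cR_{\beta A}e^{\beta g}\leq Ne^{\beta\cL g}.
\]
Since $P(\beta A)/\beta\to0$, it follows that $l(\cL g)=l(g)$.

For sub-actions $s,s'$ and open $U\supseteq C$, Proposition~\ref{p:max} gives $l(s)\leq l(s')+\sup_U(s-s')$. Shrink $U$, and take each of the two sub-actions in turn to be $0$. We obtain $l(s)=s(a)$ for every sub-action $s$.

Now let $g$ be continuous. The functions $\cL^ng$ are equicontinuous and bounded above, so $s_g=\sup_{n\geq0}\cL^ng$ is a sub-action. By Dini's theorem, the finite maxima converge to it uniformly. Therefore
\[
l(g)=l(s_g)=s_g(a)=\max_{x\in X}\bigl(g(x)+\phi(x,a)\bigr).
\]
In the last equality, ``$\leq$'' holds because $S_nA(z)\leq\phi(z,a)$ whenever $T^nz=a$, and ``$\geq$'' holds because $g(x)+\phi(x,a)\leq s_g(x)+\phi(x,a)\leq s_g(a)$. So $l$ is unique, and $l_\beta\to l$. With Step~1, this gives
\[
\tfrac1\beta\log\int e^{\beta g}\,d\mu_{\beta A}=l_\beta(g+v_\beta)-l_\beta(v_\beta)\longrightarrow\max_X\bigl(g-\delta_A(a,\cdot)\bigr),
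\]
which is \eqref{e:laplace}.

\smallskip
\emph{Step 3: general $T$.} Assume $Q(A)=0$. The closure of the periodic points is a finite disjoint union of compact invariant sets $X_j$, on each of which $T$ is open and transitive. Their union carries every invariant measure \cite[Section~4.3]{PU10}. By the definition of $\delta_A$, the classes of $A$ are the classes of those restrictions $A|_{X_j}$ with $Q(A|_{X_j})=0$. Say $C\subseteq X_1$.

We claim that $P_{X_j}(\beta A)<P_{X_1}(\beta A)$ for $j\neq1$ and large $\beta$. If $X_j$ contains no class of entropy $h$, then (F3) gives $\lim_\beta P_{X_j}(\beta A)<h\leq P_{X_1}(\beta A)$. Otherwise $C$ is not isolated, and all classes of entropy $h$ in $X_j$ are isolated. Lemma~\ref{l:upper}~(ii) with $U=\emptyset$, together with \eqref{e:GP}, then gives $P_{X_j}(\beta A)<h+e^{-c\beta}$. Lemma~\ref{l:lower} gives $P_{X_1}(\beta A)\geq h+\kappa e^{-c\beta/2}$. This proves the claim.

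So for large $\beta$, the only equilibrium state of $\beta A$ is that of $\beta A|_{X_1}$. Since $\delta_A(a,\cdot)=+\infty$ off $X_1$, the theorem follows from Step~2.\qed

\section{Competing dominant classes}\label{s:compete}
In this section, $A\in\hol$ is normalized and has two distinct dominant classes $C_1,C_2$. We keep the notation $\Omega=\Omega_A$ and $h=h_A$. For points $x_i\in C_i$ to be chosen, put
\[
\varrho_\beta(B)=\tfrac1\beta\log\bigl(u_{\beta B}(x_1)/u_{\beta B}(x_2)\bigr).
\]
For fixed $\beta$, this is continuous in the uniform topology on bounded subsets of $\hol$. Indeed, the eigenfunctions, scaled to equal $1$ at $x_2$, form a precompact family by (F2) and \eqref{e:osc}, and positive eigenfunctions are unique up to a factor.

\begin{prop}\label{p:diverge}
There is $B\in\hol$ with the same classes as $A$ such that $\varrho_\beta(B)$ diverges as $\beta\to+\infty$.
\end{prop}

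Either no dominant class is isolated or all of them are. We treat the two cases in turn.

\subsection{Nonisolated classes}
Here we flatten the potential near $C_1$ and $C_2$ alternately.

\smallskip
\emph{Step 1: a barrier.} Fix $x_i\in C_i$. After relabeling, $\phi_A(x_1,x_2)=-6\eta$ with $\eta>0$. Constants are sub-actions of $A$, and hence so is
\[
s=\max\bigl\{-5\eta,\min\{-\eta,\phi_A(x_1,\cdot)\}\bigr\}.
\]
It equals $-\eta$ near $C_1$ and $-5\eta$ near $C_2$.

Let $L$ be twice the H\"older seminorm of $A$. Choose $r$ so small that the sets $V_i=\cN_r(C_i)$ are disjoint, $s$ is constant on each $V_i\cup T(V_i)$, and $\omega_B(r)\leq\eta$ for all $B$ with seminorm at most $L$. Let $\cP$ be the compact convex set of potentials $B$ with seminorm at most $L$ such that $A\leq B\leq0$, and $B=A$ off $V_1\cup V_2$. Each $B\in\cP$ has $Q(B)=0$ and admits $s$ as a sub-action. Its limit functions are also sub-actions of $A$, so they are constant on each $C_i$.

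Suppose that $B\in\cP$ has zero set $\Omega\cup\cN_{r'}(C_i)$, with $0<r'<r$. Then $h_B>h$ by Lemma~\ref{l:lower}. So no dominant class of $B$ is contained in $\Omega$, and each of them meets $V_i$. Let $v$ be a limit function of $B$. If $i=1$, Proposition~\ref{p:max} with the sub-action $s$ gives
\[
v(x_2)+5\eta\leq\max_{V_1}(v-s)\leq v(x_1)+2\eta.
\]
If $i=2$, the same proposition with the sub-action $0$ gives $v(x_1)\leq v(x_2)+\eta$. Thus for all large $\beta$,
\begin{equation}\label{e:alt}
\varrho_\beta(B)>5\eta/2\ \text{ if }i=1,\qquad\varrho_\beta(B)<3\eta/2\ \text{ if }i=2.
\end{equation}

\emph{Step 2: alternation.} Start from $B_0=A$. Given $B_{k-1}\in\cP$ with zero set $\Omega$, take $i\equiv k\pmod2$ and a small $r_k>0$, and put
\[
B_k'=\max\bigl\{B_{k-1},\,-L\,d(\cdot,\cN_{r_k}(C_i))^\alpha\bigr\}.
\]
Since $B_{k-1}\geq-\frac L2d(\cdot,C_i)^\alpha$, we have $B_k'=B_{k-1}$ off $\cN_{2r_k}(C_i)$. So $B_k'\in\cP$, and $\|B_k'-B_{k-1}\|_\infty\leq Lr_k^\alpha$. By Step~1, $B_k'$ satisfies \eqref{e:alt} at some $\beta_k>k$. For small $t_k>0$, so does
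\[
B_k=(1-t_k)B_k'+t_kB_{k-1}\leq t_kB_{k-1},
\]
whose zero set is $\Omega$.

Each inequality \eqref{e:alt} at $\beta_k$ is an open condition in $\cP$. If we choose $r_k\to0$ fast enough, then $B_k$ converges to some $B\in\cP$ that satisfies all of them. Then $\varrho_\beta(B)$ diverges. Moreover, on each compact set disjoint from $C_1\cup C_2$, the sequence $(B_k)$ is eventually constant, so $B\leq tA$ there for some $t>0$.

\smallskip
\emph{Step 3: the classes are unchanged.} Since $B\geq A$, we have $\delta_B\leq\delta_A$. Conversely, let $\delta_B(x,y)=0$. Take periodic orbits $O_n$ with $c_B(O_n)\to0$ that converge in the Hausdorff metric to a set $O$ containing $x$ and $y$. Then $O$ lies in one class of $B$. So $s$ is constant on $O$, and $O$ meets at most one of $C_1,C_2$. If it meets neither, then $c_A(O_n)\to0$, and $\delta_A(x,y)=0$.

Suppose that $O$ meets $C_i$, and that there is $w\in O\smallsetminus C_i$. Let $U$ be a small neighborhood of $C_i$. Consider the stretch of $O_n$, strictly between two consecutive visits to $U$, that contains the point nearest to $w$. It stays in a fixed compact set disjoint from $C_1\cup C_2$, so its $A$-sum tends to $0$. Hence there are $y',y''\in\overline U$ with $\phi_A(y',w)\geq\inf_UA$ and $\phi_A(w,y'')\geq0$. Shrinking $U$ and using upper semi-continuity, we find $y',y''\in C_i$ with $\phi_A(y',w)=\phi_A(w,y'')=0$. This forces $w\in C_i$, a contradiction. So $O\subseteq C_i$, and again $\delta_A(x,y)=0$.\qed

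\subsection{Isolated classes}
Now the classes of entropy $h$ are all isolated, hence finite in number. Call them $C_1,\dots,C_k$. The rest $\Omega'$ of $\Omega$ is compact. If $h=0$, each $C_i$ is a transitive open expanding system of zero entropy, hence a periodic orbit; let $q_i$ be its period. If $h>0$, put $q_i=1$. We shall give $C_1$ and $C_2$ excursions of the same cost $1$, and make all other ways of leaving them expensive.

\smallskip
\emph{Step 1: two wells.} For $i=1,2$, choose $z_i\in\Ex(C_i)$, which is nonempty by (F1), and put $x_i=Tz_i$. Choose $q_i$ distinct infinite paths from $x_i$ that begin with $z_i$ and tend to $C_i$. There are infinitely many such paths: by (F1), a path from $z_i$ can pass as close to $C_{3-i}$ as we like, then come near $C_i$, and then shadow a path in $C_i$. Let $\Gamma_i$ be the union of $C_i$ and the chosen paths. For $i\geq3$, let $\Gamma_i=C_i$ and choose any $x_i\in C_i$. The sets $\Gamma_1,\dots,\Gamma_k,\Omega'$ are disjoint, compact, and forward invariant.

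Put $V_i=\cN_r(C_i)$, and let $Z_i$ be the finite set $\Gamma_i\smallsetminus V_i$. We take $r$ so small that the chosen paths separate from each other before entering $V_i$, and never leave it afterwards. Avoiding countably many values of $r$, we also arrange that no preimage of a point of $Z_i$ is at distance exactly $r$ from $C_i$.

Call a path from $z_i$ an \emph{entry path} if its end is in $V_i$ and its other points are in $Z_i$. There are finitely many entry paths, and at least one. If $h=0$ and $r$ is small, there are exactly $q_i$. Indeed, a point of $Z_i$ with a preimage in $V_i$ is then close to the periodic orbit, and its only preimage near that orbit is its successor on the chosen path.

Take $r'$ much smaller than $r$. For $w\in Z_i$, let $\Delta(w)$ be the image of $\cN_{r'}(x_i)$ under the inverse branch that follows the chosen path from $x_i$ to $w$. Put $\Delta_i=\Delta(z_i)$ for $i=1,2$, and $\Delta_i=\emptyset$ for $i\geq3$. Define
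\[
Y_i=V_i\cup\bigcup_{w\in Z_i}\Delta(w),\qquad Y_i^0=Y_i\smallsetminus\Delta_i,\qquad Y_i^1=T^{-1}(Y_i)\smallsetminus Y_i^0\supseteq\Delta_i .
\]
For small $r$ and $r'$, the following hold.
\begin{itemize}
\item The pieces $V_i$ and $\Delta(w)$ are pairwise disjoint, and so are the sets $Y_i\cup T(Y_i)$ and $\Omega'$.
\item Each branch of $T^{-1}(\Delta(w))$ equals some $\Delta(w')$, lies in $V_i$, or misses $Y_i$, according as the corresponding preimage of $w$ is in $Z_i$, in $V_i$, or in neither.
\item From a point of $V_i$, a step in $Y_i$ either stays in $V_i$ or goes from $\cN_{r'}(x_i)$ to $\Delta_i$.
\end{itemize}
With Lemma~\ref{l:iso}, these show that the sets $Y_i^0$, $Y_i^1$ ($1\leq i\leq k$), and $\Omega'$ are compact and pairwise disjoint.

\smallskip
\emph{Step 2: a family of potentials.} Using distance functions and a Lipschitz cutoff, choose $B_0\in\hol$ equal to $0$ on each $Y_i^0$, to $-3$ on each $Y_i^1$, and to $A$ near $\Omega'$, and negative off $\Omega'\cup\bigcup_iY_i^0$. For $i=1,2$, fix a Lipschitz function $b_i^*\colon X\to[0,1]$ equal to $1$ near $z_i$ and to $0$ off $\Delta_i$. The set
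\[
\cB_i=\{b: 0\leq b\leq b_i^*,\ b(z_i)=1,\ \Lip(b)\leq\Lip(b_i^*)\}
\]
is compact in the uniform topology. We consider the potentials
\[
B=B_0+2b_1+2b_2,\qquad(b_1,b_2)\in\cB_1\times\cB_2 .
\]

Each of them has the same classes as $A$. Indeed, $B\leq0$ and $Q(B)=0$, so $\Omega_B$ is an invariant subset of $B^{-1}(0)=\Omega'\cup\bigcup_iY_i^0$. Every $\Delta(w)$ is mapped into some $\Delta_i$ by an iterate of $T$, so it misses $\Omega_B$. An orbit in $\Omega_B$ that starts in $V_i$ therefore stays in $V_i$, and so lies in $C_i$. Thus $\Omega_B\subseteq\Omega$. A periodic orbit close to $\Omega$ either lies near $\Omega'$ or is contained in some $C_i$, so its costs for $A$ and $B$ agree. Periodic orbits whose cost tends to $0$ accumulate only on the Aubry set. Hence $\delta_A$ and $\delta_B$ have the same zero set.

Call $b\in\cB_i$ \emph{flat} if $b=1$ near $z_i$, and \emph{peaked} if $b<1$ off $z_i$. Both kinds are dense in $\cB_i$, as the approximations $\min\{b_i^*,b+\epsilon\}$ and $\min\{b,1-\epsilon d(\cdot,z_i)\}$ show. We shall prove:
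\begin{equation}\label{e:flat}
\text{if $b_1$ is flat and $b_2$ is peaked, then }\liminf_{\beta\to+\infty}\varrho_\beta(B)\geq1.
\end{equation}
By symmetry, $\limsup\varrho_\beta(B)\leq-1$ when the roles are exchanged. Then, for each $n$, the conditions ``$\varrho_\beta(B)>1/2$ for some $\beta>n$'' and ``$\varrho_\beta(B)<-1/2$ for some $\beta>n$'' are open and dense in $\cB_1\times\cB_2$. Baire's theorem gives Proposition~\ref{p:diverge}.

\smallskip
\emph{Step 3: return weights.} Let $b_1$ be flat and $b_2$ peaked. Use the weights of $(\beta B,p)$, where $p=h+t$ and $t>0$ is small. For $y\in\Delta_i$, let $F_i(y)$ be the total weight of the paths from $y$ in $Y_i$ that end at their first return to $\Delta_i$. Such a path shadows an entry path of length $\ell$ to a point $y'$, makes $n\geq0$ steps in $V_i$ to a point $y''$, and then steps into $\Delta_i$. Hence
\[
e^\beta F_i(y)=\sum_{\text{entry paths}}\ \sum_{n\geq0}e^{-p(\ell+n+1)}\sum_{y''}\psi_{i,\beta}(y''),
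\]
where $\psi_{i,\beta}(Tz)=e^{-2\beta(1-b_i(z))}$ for $z\in\Delta_i$, and $\psi_{i,\beta}=0$ off $\cN_{r'}(x_i)$. We have $0\leq\psi_{i,\beta}\leq1$. The function $\psi_{1,\beta}$ equals $1$ on a fixed neighborhood of $x_1$, whereas $\psi_{2,\beta}\to0$ uniformly outside any neighborhood of $x_2$.

We claim that for large $\beta$ there is $t\geq\kappa e^{-\beta}$ with
\begin{equation}\label{e:return}
\inf F_1\geq1,\qquad\sup F_2\leq1-e^{-\beta}.
\end{equation}

Suppose $h>0$. Let $u^i$ and $m^i$ be the eigenfunction and eigenprobability of the zero potential on $C_i$. The measure $m^i$ has full support in $C_i$. It has no atoms, because $m^i(\{T^nx\})=e^{nh}m^i(\{x\})$. Let $\tilde y\in C_i$ be nearest to $y'$. Ces\`aro convergence implies Abel convergence, so (F2) and Lemma~\ref{l:iso}~(i) give, for continuous $f$ and uniformly in $y'$,
\[
t\sum_{n\geq0}e^{-pn}\sum_{y''}f(y'')-u^i(\tilde y)\int f\,dm^i\longrightarrow0\quad\text{as }t\to0.
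\]
Apply this to constants and to bump functions at $x_i$. We get $te^\beta\inf F_1\geq\kappa$ for small $t$, and $te^\beta\sup F_2\to0$ as $t\to0$ and $\beta\to+\infty$. So $t=\kappa e^{-\beta}$ gives \eqref{e:return}.

Suppose $h=0$. For each entry path and each $n$ there is just one point $y''=y_n''$. For $n$ in one residue class modulo $q_i$ we have $d(y_n'',x_i)\leq r\lambda^{-n}$, and the other values of $n$ contribute nothing. As there are $q_1$ entry paths for $i=1$, there is a constant $K_1$ with
\[
e^\beta F_1\geq\frac{q_1e^{-K_1t}}{1-e^{-q_1t}}\geq\frac1t-K_1 .
\]
Take $t=(e^\beta+K_1)^{-1}$, so that $F_1\geq1$. For $i=2$ and fixed $n$, the point $y_n''$ ranges over a compact set disjoint from $C_2$. So for each $R\in\N$, the first $R$ terms in the residue class tend to $0$ uniformly. Therefore
\[
e^\beta F_2\leq o(1)+\frac{q_2e^{-Rq_2t}}{1-e^{-q_2t}}=e^\beta+K_1+\frac{q_2}2-Rq_2+o(1).
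\]
Taking $R$ large gives \eqref{e:return}.

\smallskip
\emph{Step 4: proof of \eqref{e:flat}.} The first inequality in \eqref{e:return} gives $G_X(\beta B,p)=\infty$, so $P(\beta B)\geq p$. By Lemma~\ref{l:iso}~(iii), $G_{Y_j^0}\leq K/t\leq Ke^\beta$ for all $j$. Cutting paths at their visits to $\Delta_2$, we get
\[
G_{Y_2}\leq G_{Y_2^0}+G_{Y_2^0}\cdot Ne^{-\beta}\cdot\sum_{n\geq0}(\sup F_2)^n\cdot G_{Y_2^0}\leq Ke^{2\beta}.
\]
So $G_{Y_j}(\beta B,P(\beta B))\leq Ke^{2\beta}$ for every $j\geq2$. Since $B=-3$ on $T^{-1}(Y_j)\smallsetminus Y_j$, formula \eqref{e:expand} gives
\[
u_{\beta B}(x_j)\leq Ke^{-\beta}\max u_{\beta B}\qquad(j\geq2).
\]
Thus every limit function $v$ of $B$ has $v(x_j)\leq\max v-1$ for $j\geq2$. By Proposition~\ref{p:max} with $s=0$, the maximum of $v$ is attained at one of $x_1,\dots,x_k$, hence at $x_1$. This proves \eqref{e:flat}.\qed

\subsection{Proof of Theorem~\ref{t:B}}
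Dominance depends only on the collection of classes, so (i) implies (ii) by Theorem~\ref{t:A}. By \cite[Theorem~B]{LS24}, for transitive $T$ and H\"older $B$, a large deviation principle for $\{\mu_{\beta B}\}$ implies the uniform convergence of $\frac1\beta\log u_{\beta B}$. So (ii) implies (iii). If (i) fails, normalize $A$; then Proposition~\ref{p:diverge} shows that (iii) fails.\qed

\section{A trigonometric polynomial}\label{s:trig}
In this section $T$ is the doubling map. Local perturbations are no longer available. Instead, we let two Sturmian sets compete within a four-parameter family, and use their continued fraction expansions to change the winner infinitely often.

\subsection{Localization on two Cantor sets}
Let $w_0=1100000$ and $w_1=1101000$. Identify $y\in\Sigma=\{0,1\}^\N$ with the number in $(3/4,7/8)$ whose binary expansion is $w_{y_1}w_{y_2}\cdots$. Then $T^7$ acts on $\Sigma$ as the shift, and the lexicographic order is the order of $\R$. Prefixing a symbol, $y\mapsto jy$, is an affine map of ratio $\theta=2^{-7}$. If the longest common prefix of $y$ and $y'$ has length $n$, then
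\[
\theta^n/32\leq|y-y'|\leq\theta^n/8.
\]

Put $\iota_1(y)=y$, $\iota_2(y)=-y$, and $\Lambda_i=\bigcup_{k=0}^6T^k(\iota_i\Sigma)$. The occurrences of $11$ locate the words $w_j$ in an expansion. So this union is disjoint, and $\Lambda_i$ is a transitive subshift of finite type, hence isolated. Any seven consecutive digits contain at most three ones on $\Lambda_1$, and at least four on $\Lambda_2$. So these two sets are disjoint.

Let $\Lambda=\Lambda_1\cup\Lambda_2$, and let $V=V_1\cup V_2$ be a neighborhood of $\Lambda$ as in Lemma~\ref{l:iso}, with $V_i=\cN_r(\Lambda_i)$ disjoint. Fix smooth functions $\chi,\psi_1,\psi_2$ with values in $[0,1]$ such that $\chi^{-1}(0)=\Lambda$, $\chi=1$ off $V$, $\psi_i=1$ on $V_i$, and $\psi_i=0$ on $V_{3-i}$.

\begin{lemma}\label{l:local}
For each $L$ there is $M_0$ such that, whenever $\|f\|_{C^1}\leq L$, $M\geq M_0$, and $\beta\geq1$,
\[
P_*\leq P(\beta(f-M\chi))\leq P_*+e^{-(M-M_0)\beta},\quad\text{where }P_*=\max_iP_{\Lambda_i}(\beta f).
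\]
\end{lemma}

\begin{proof}
The first inequality is clear. Put $t=e^{-(M-M_0)\beta}$ and $p=P_*+t\geq-\beta L$. Lemma~\ref{l:iso} gives $G_V\leq e^{K\beta}/t$, with $K$ independent of $M$. The steps from a given point into the complement of $V$ have total weight at most $2e^{(2L-M)\beta}$. The product of these two bounds is less than $1$ if $M_0=K+2L+1$. Cutting paths at their points outside $V$, we get $G_X<\infty$, and \eqref{e:GP} applies.
\end{proof}

\subsection{Pressure near a Sturmian set}
For $\mathbf d=(d_k)\in\N^\N$, define words $s_{-1}=1$, $s_0=0$, and $s_k=s_{k-1}^{d_k}s_{k-2}$. Their limit $c=c(\mathbf d)\in\Sigma$ is a characteristic Sturmian word, and it depends continuously on $\mathbf d$. We use three classical facts; see \cite[Chapter~2]{Lo02} and \cite{BS94,Mi89}.
\begin{itemize}
\item[(S1)] The shift orbit of $c$ lies in the interval $[0c,1c]$, and this interval carries exactly one shift-invariant probability measure.
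\item[(S2)] If $\mathbf d$ is bounded, there is $k$ such that $c$ contains no $k$th power of a nonempty word.
\item[(S3)] The words $s_k$ and $s_{k-1}$ do not commute, so they generate a free monoid.
\end{itemize}

\begin{lemma}\label{l:sturm}
Let $H\colon\Sigma\to\R$ vanish at $c=c(\mathbf d)$ and have all its difference quotients in $[1,3]$. Define
\[
\Phi(0y)=\min\{0,H(y)\},\qquad\Phi(1y)=\min\{0,-H(y)\},
\]
and let $\pi(\beta)$ be the pressure of $\beta\Phi$ for the shift. Then $\limsup_{\beta\to+\infty}\pi(\beta)\log\beta$ is finite if $\mathbf d$ is bounded, and is $+\infty$ otherwise.
\end{lemma}

\begin{proof}
Note that $\Phi\leq0$ and $\Phi^{-1}(0)=[0c,1c]$.

Let $\mathbf d$ be bounded, and let $k$ be as in (S2). Let $Z$ be the cylinder given by the first $n$ symbols of $c$. If $y$ and $wy$ both lie in $Z$, for a nonempty word $w$, then these $n$ symbols have period $|w|$. So $|w|>n/k$. Thus a path visits $Z$ at times more than $n/k$ apart. The sum $e^{\beta\Phi(0y)}+e^{\beta\Phi(1y)}$ is at most $2$ for $y\in Z$, and at most $1+e^{-\beta\theta^n/32}$ elsewhere. Dividing the weights by these sums turns them into transition probabilities, so the total weight of the paths of a given length is at most the largest product of these sums along a path. Hence
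\[
\pi(\beta)\leq\frac{k\log2}n+e^{-\beta\theta^n/32}.
\]
Taking $n=\lfloor\frac12\log_{128}\beta\rfloor$ gives $\pi(\beta)=O(1/\log\beta)$.

Let $\mathbf d$ be unbounded, and fix $n\geq3$. Choose $k\geq1$ with $d_{k+1}\geq2n$, and put $\wa=s_k$ and $\wb=s_{k-1}$. The word $s_{k+3}$ contains $s_{k+1}s_ks_{k+1}$, so $c$ contains $\wa^{2n}\wb\wa^{n}$. Starting from $\wa^\infty$, prefix successively arbitrary blocks $\wa^m\wb$ with $n<m\leq2n$. By (S3), different choices give different paths.

Each block has length at most $3n|\wa|$. Together with the next $n|\wa|$ symbols, it occurs in $c$. Comparing with the orbit of $c$, on which $\Phi=0$, we see that its $\Phi$-sum is at least
\[
-\tfrac38\sum_{j\geq0}\theta^{n|\wa|+j}\geq-\theta^{n|\wa|}.
\]
Take $\beta=\theta^{-n|\wa|}$ and $p=(\log n-1)/(3n|\wa|)$. At each stage, the $n$ blocks then have total weight at least $1$. By \eqref{e:GP}, $\pi(\beta)\geq p$, and so $\pi(\beta)\log\beta\geq\log n-1$.
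\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}
\emph{Step 1: a family of trigonometric polynomials.} Below, $i\in\{1,2\}$ and $j\in\{0,1\}$. Choose a smooth function $f_0$ with $f_0(\iota_i(jy))=(-1)^jy$ for $y\in\Sigma$, and $f_0=0$ on the rest of $\Lambda$. Choose smooth functions $f_{ij}$ equal to $1$ on $\iota_i(j\Sigma)$ and to $0$ on the rest of $\Lambda$. These exist because we are prescribing affine functions on disjoint compact sets. Let
\[
L=\|f_0\|_{C^1}+2\sum_{i,j}\|f_{ij}\|_{C^1}+1+\max_i\|\psi_i\|_{C^1},
\]
and take $M_0$ from Lemma~\ref{l:local}.

Approximate $f_0-(M_0+2)\chi$ and $f_{ij}$ in the $C^1$ norm by trigonometric polynomials $g_0$ and $g_{ij}$. Set
\[
A_\tau=g_0+\sum_{i,j}\tau_{ij}g_{ij},\qquad\tau\in[-2,2]^4 .
\]
If the approximation is close enough, then $A_\tau=f_\tau-(M_0+2)\chi$ with $\|f_\tau\|_{C^1}\leq L-\max_i\|\psi_i\|_{C^1}$, and
\[
F_{ij}^\tau(y)\coloneqq S_7A_\tau(\iota_i(jy))=(-1)^jy+\tau_{ij}+e_{ij}^\tau(y),
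\]
where $\|e_{ij}^\tau\|\leq\frac18$ and $\|e_{ij}^\tau-e_{ij}^{\tau'}\|\leq\frac18|\tau-\tau'|_\infty$. Here $\|e\|=\max\{\sup|e|,\Lip(e)\}$ on $\Sigma$.

\smallskip
\emph{Step 2: prescribing two Sturmian sets.} Fix $c_1,c_2\in\Sigma$. Consider the triples $(v_1,v_2,\tau)$ with $v_i\colon\Sigma\to\R$, $v_i(c_i)=0$, $\Lip(v_i)\leq2$, and $\tau\in[-2,2]^4$. They form a complete metric space for the norm $\max\{\Lip(v_1),\Lip(v_2),|\tau|_\infty\}$. Write $H_{ij}(y)=F_{ij}^\tau(y)+v_i(jy)$, and define a new triple by
\[
\tau_{ij}'=\tau_{ij}-H_{ij}(c_i),
\qquad
v_i'(y)=\begin{cases}H_{i1}(y)-H_{i1}(c_i)&\text{if }y\leq c_i,\\ H_{i0}(y)-H_{i0}(c_i)&\text{if }y\geq c_i.\end{cases}
\]
Since $\Sigma$ has diameter at most $1/8$, we have $|\tau_{ij}'|\leq1+\frac18+\frac28$ and $\Lip(v_i')\leq1+\frac18+2\theta$. So the map preserves our space. The same estimates for differences show that it contracts by a factor of at most $1/4$, so it has a unique fixed point. The parameter $\tau$ of the fixed point is continuous in $(c_1,c_2)$: the triples are uniformly precompact, and the fixed point equations pass to the limit.

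At the fixed point, $H_{i0}(c_i)=H_{i1}(c_i)=0$, and $H_i\coloneqq H_{i0}-H_{i1}$ has difference quotients in $[1,3]$. Hence $v_i=\max\{H_{i0},H_{i1}\}$. The potential $\Phi_i(jy)\coloneqq H_{ij}(y)-v_i(y)$ is cohomologous to $S_7A_\tau\circ\iota_i$, and it has the form in Lemma~\ref{l:sturm} with $H=H_i$.

Now take $c_i=c(\mathbf d^i)$. We obtain a trigonometric polynomial $A=A_\tau$ that depends continuously on $(\mathbf d^1,\mathbf d^2)\in\N^\N\times\N^\N$. The pressure $P_i(\beta)\coloneqq P_{\Lambda_i}(\beta A)$ is one seventh of the pressure of $\beta\Phi_i$.

Dividing the estimate of Lemma~\ref{l:local} by $\beta$ gives $Q(A)=Q(A+2\chi)=0$. So each maximizing measure of $A$ has $\int\chi\,d\mu=0$, and is carried by $\Lambda$. By (S1), there are exactly two ergodic maximizing measures, $\nu_1$ on $\Lambda_1$ and $\nu_2$ on $\Lambda_2$.

\smallskip
\emph{Step 3: choosing the parameters.} For each $i$ and $n$, the condition
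\begin{equation}\label{e:lead}
P_i(\beta)>P_{3-i}(\beta)+e^{-\beta}\quad\text{for some }\beta>n
\end{equation}
is open in $(\mathbf d^1,\mathbf d^2)$. By Lemma~\ref{l:sturm}, it holds whenever $\mathbf d^i$ is unbounded and $\mathbf d^{3-i}$ is bounded, so it is dense. By Baire's theorem, we may fix parameters satisfying \eqref{e:lead} for both $i$ and all $n$.

Suppose that the inequality in \eqref{e:lead} holds at some $\beta\geq1$. The variational principle, followed by Lemma~\ref{l:local} for $f_\tau+\beta^{-1}e^{-\beta}\psi_{3-i}$, gives
\[
P(\beta A)+e^{-\beta}\mu_{\beta A}(V_{3-i})\leq P(\beta A+e^{-\beta}\psi_{3-i})\leq P_i(\beta)+e^{-2\beta}\leq P(\beta A)+e^{-2\beta}.
\]
So for each $i$, there is a sequence of $\beta$ tending to $+\infty$ along which $\mu_{\beta A}(V_{3-i})\leq e^{-\beta}$. Accumulation points of $\mu_{\beta A}$ are maximizing, so $\mu_{\beta A}\to\nu_i$ along this sequence. This proves~(i).

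Suppose that a large deviation principle held with rate function $I$. Its lower bound would give $I\geq1$ on the interiors of both $V_1$ and $V_2$. Its upper bound would then give $\mu_{\beta A}(\cN_{r/2}(\Lambda))\to0$, contradicting~(i). This proves~(ii).\qed

\appendix
\section{}\label{s:app}

\begin{proof}[Proof of Proposition~\ref{p:mane}]
(i) Upper semi-continuity and the inequality $S_nA(x)\leq\phi(x,T^nx)$ follow from the definition. The inequality for sub-actions follows by telescoping. Sub-actions exist, since limit functions are sub-actions, so $\phi$ is bounded above. By shadowing, we may require the segments in the definition of $\phi(x,y)$ to satisfy $T^nz=y$, and we may concatenate two segments. The errors are at most $\omega_A(Kr)$. This gives the triangle inequality.

(ii) The closing lemma \cite[Section~4.2]{PU10} turns a segment from near $x$ to near $y$, followed by a segment back, into a periodic orbit, with an error of the same kind. Conversely, a periodic orbit can be cut into such segments. Hence $\delta_A(x,y)=-\phi(x,y)-\phi(y,x)$ for $x\neq y$. Likewise $\delta_A(x,x)=-\phi(x,x)$.

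Let $a\in\Omega_A$. By adding loops at $a$ whose sums are almost $0$, we may take the paths from $y$ that approximate $\phi(a,y)$ to be arbitrarily long. Shadowing them gives $\phi(a,y')\geq\phi(a,y)-\omega_A(d(y,y'))$ for $d(y,y')<\xi$. So $\phi(a,\cdot)$ is finite near $a$, hence everywhere by (F1) and (i), and it is continuous. It is a sub-action by (i). Infinitely many of the approximating paths share their first point, so each $y$ has a preimage $z$ with
\begin{equation}\label{e:cal}
\phi(a,y)=\phi(a,z)+A(z).
\end{equation}

(iii) By (i) and (ii), the relation is a closed equivalence relation. Deleting the initial point of long orbit segments that loop at $a$ gives $\phi(Ta,a)\geq-A(a)$. So $Ta$ is in the class of $a$. By \eqref{e:cal} with $y=a$, so is some preimage of $a$.

For $x,y\in C$, take longer and longer paths from $y$ whose ends tend to $x$ and whose sums tend to $\phi(x,y)$. Any accumulation point $w\notin\{x,y\}$ of points on these paths satisfies $\phi(x,w)+\phi(w,y)\geq\phi(x,y)$. Adding $\phi(y,x)$ shows that $w\in C$. So the paths eventually lie in $\cN_r(C)$.

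(iv) For $a\in\Omega_A$, the inequality $\phi(Ta,a)\geq-A(a)$ shows that $A+s-s\circ T$ vanishes at $a$ for every sub-action $s$.

Let $x\notin\Omega_A$. There are a ball $U$ about $x$ and $\epsilon>0$ such that $S_nA(z)\leq-\epsilon$ whenever $n\geq1$ and $z,T^nz\in U$. By the ergodic theorem, $\int A\,d\mu\leq-\epsilon\mu(U)$ for every ergodic $\mu$. Choose a Lipschitz function $\psi$ with $0\leq\psi\leq1_U$ and $\psi(x)>0$. Then $Q(A+\epsilon\psi)=0$. A limit function $s_x$ of $A+\epsilon\psi$ satisfies $A+s_x-s_x\circ T\leq-\epsilon\psi$, and it is $\alpha$-H\"older if $A$ is. Countably many of the sets $\{\psi>0\}$ cover $X\smallsetminus\Omega_A$. A convex combination of the corresponding $s_x$, with positive weights that decay fast enough, is the required sub-action.
\end{proof}

\end{document}
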